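\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mueff}{\mu_{\mathrm{eff}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the mass gap\\ for the hierarchical sinh-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdelghani, Bauerschmidt, Hofstetter and Zeitouni constructed the massless hierarchical sinh-Gordon measure in infinite volume for all $b^2\in(0,1)$, and showed that it satisfies a log-Sobolev inequality and has a mass gap. We give a short, self-contained proof of their theorem. Composing one-dimensional quantile maps down the tree of blocks expresses the field as a function of independent Gaussians. One bound on the partial derivatives of this function gives all three conclusions. The convexity estimate behind this bound is a scalar computation at a single scale, and it is the same for all $b^2\in(0,1)$.
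\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

The action of the sinh-Gordon model has no mass term, and the problem is to show that the interaction generates one. The model is obtained from a planar Gaussian free field with covariance $\sim\log(1/|x-y|)$, regularized at distance $\epsilon$, by inserting the weight
\begin{equation}\label{e:weight}
  \exp\Big[-\frac{\mu\epsilon^{2b^2}}{4b^2}\int_\Lambda\cosh(2b\varphi)\,dx\Big]
\end{equation}
and letting $\epsilon\to0$ and $\Lambda\to\R^2$. Here $\mu>0$, and $b^2\in(0,1)$ is the subcritical range of the associated Gaussian multiplicative chaos. The potential in \eqref{e:weight} is convex, but its curvature at the origin is $\mu\epsilon^{2b^2}$. The classical estimates for uniformly convex potentials therefore give nothing in the limit.

Probabilistic work on the model includes the existence of the free energy \cite{BOW} and a construction on the cylinder \cite{GGV}. Branching random walks weighted towards a small chaos mass are studied in \cite{HZ}; see also \cite{Winstein} on small ball events. For the hierarchical model, Abdelghani, Bauerschmidt, Hofstetter and Zeitouni \cite{ABHZ} obtained the infinite-volume limit, a log-Sobolev inequality and a mass gap for all $b^2\in(0,1)$. To our knowledge theirs is the only earlier proof of this result. The Euclidean model was then treated for $b^2\in(0,1/2)$ by Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD}, using the Polchinski equation and an extension of the Ding--Song--Sun correlation inequality.

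This paper gives a simpler proof of the full main theorem of \cite{ABHZ}. All estimates specific to the model concern functions of one real variable, and all are proved below. Beyond elementary probability, we use only the three classical results stated in Section~\ref{sec:notation}.

\subsection{Blocks and the hierarchical free field}

The model and its normalization are those of \cite{ABHZ}. Fix an integer $L\ge2$ and put $\sigma=\sqrt{\log L}$. For $j\in\Z$, let $\cB_j$ be the set of $j$-blocks $L^j(n+[0,1)^2)$, $n\in\Z^2$. Each $B\in\cB_j$ has one parent $\hat B\in\cB_{j+1}$ and $L^2$ children in $\cB_{j-1}$. Write $B_j(x)$ for the $j$-block containing $x$. Averaging over $j$-blocks is an orthogonal projection $Q_j$ on $L^2(\R^2)$, with the nonnegative kernel $Q_j(x,y)=L^{-2j}\one_{B_j(x)=B_j(y)}$.

Let $\xi=(\xi_B)$ be independent standard Gaussians indexed by the blocks of all scales. The hierarchical free field with ultraviolet scale $-N$ and infrared scale $M\ge-N$ is the branching random walk
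\begin{equation}\label{e:brw}
  \zeta_{N,M}(x)=\sigma\sum_{j=-N}^M\xi_{B_j(x)},
\end{equation}
and we set $\zeta_{N,-N-1}=0$. Its covariance is $C_{N,M}=\sum_{j=-N}^M\gamma_jQ_j$ with $\gamma_j=\sigma^2L^{2j}$.

The hierarchical Laplacian is given by $-\Delta_H=c_L\sum_{j\in\Z}L^{-2j}(Q_{j-1}-Q_j)$, where $c_L=(L^2-1)/\sigma^2$. The projections $Q_{j-1}-Q_j$ are mutually orthogonal and sum to the identity. For $m>0$, summation by parts therefore gives
\begin{equation}\label{e:resolvent}
  (-\Delta_H+m^2)^{-1}=\sum_{j\in\Z}\gamma_j(m)Q_j,
  \qquad
  \gamma_j(m)=\frac{\gamma_j}{(1+m^2L^{2j}/c_L)(1+m^2L^{2j+2}/c_L)}.
\end{equation}

\subsection{Hierarchical sinh-Gordon model}

For $b,\mu>0$, the interaction in a bounded region $\Lambda$ is
\begin{equation}\label{e:V}
  V_N(\Lambda,\varphi)=\frac{\mu}{4b^2}L^{-2b^2(N+1)}\int_\Lambda\cosh(2b\varphi(x))\,dx.
\end{equation}

\begin{definition}\label{d:nu}
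The regularized hierarchical sinh-Gordon measure $\nu_{N,M}=\nu^{b,\mu}_{N,M}$ is the product measure over $M$-blocks that satisfies
\begin{equation}\label{e:nu}
  \E_{\nu_{N,M}}[F]
  =\frac{\E\big[F(\zeta_{N,M})\,e^{-V_N(\Lambda,\zeta_{N,M})}\big]}{\E\big[e^{-V_N(\Lambda,\zeta_{N,M})}\big]}
\end{equation}
whenever $\Lambda$ is a finite union of $M$-blocks and $F$ is a bounded function of the field in $\Lambda$.
\end{definition}

Under $\nu_{N,M}$ the expectation of $|\varphi(x)|$ is finite and independent of $x$. Thus $\nu_{N,M}$ is a measure on $\cS'(\R^2)$, with $\varphi(f)=\int\varphi f\,dx$. Weak convergence of measures on $\cS'(\R^2)$ refers to the strong dual topology.

A nonnegative cylinder function has the form $F(\varphi)=h(\varphi(f_1),\dots,\varphi(f_n))$, where $f_i\in L^2(\R^2)$ and $h\colon\R^n\to[0,\infty)$ is $C^1$ and bounded with bounded gradient. Part (ii) below gives a meaning to $\varphi(f_i)$. We put $\nabla F=\sum_i(\partial_ih)f_i\in L^2(\R^2)$ and $\nabla\sqrt F=\nabla F/(2\sqrt F)$, read as $0$ where $F=0$.

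\begin{theorem}[\cite{ABHZ}]\label{t:main}
Let $b^2\in(0,1)$ and $\mu>0$. There is $\mueff\approx\mu^{1/(1+b^2)}$ with the following properties.

\smallskip\noindent
(i) The weak limit $\nu=\nu^{b,\mu}=\lim_{M\to\infty}\lim_{N\to\infty}\nu^{b,\mu}_{N,M}$ exists, and it is also the limit when $N,M\to\infty$ jointly. For $\lambda\in L^\Z$ and $R_\lambda\varphi(x)=\varphi(x/\lambda)$,
\begin{equation}\label{e:scaling}
  \E_{\nu^{b,\mu}}[F]=\E_{\nu^{b,\mu'}}[F\circ R_\lambda],\qquad \mu'=\mu\lambda^{2+2b^2}.
\end{equation}

\smallskip\noindent
(ii) Under each $\nu_{N,M}$ and under $\nu$, the map $f\mapsto\varphi(f)$ extends from $\cS(\R^2)$ to a bounded linear map from $L^2(\R^2)$ to the square-integrable random variables. For $f_1,\dots,f_n\in L^2(\R^2)$, the law of $(\varphi(f_i))_{i\le n}$ under $\nu_{N,M}$ converges to its law under $\nu$.

\smallskip\noindent
(iii) Every nonnegative cylinder function $F$ satisfies
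\begin{equation}\label{e:LSI}
  \Ent_\nu(F)\lesssim\frac{2}{\mueff}\,\E_\nu\big[\|\nabla\sqrt F\|_2^2\big].
\end{equation}

\smallskip\noindent
(iv) For all nonnegative $f_1,f_2\in L^2(\R^2)$,
\begin{equation}\label{e:gap}
  0\le\E_\nu[\varphi(f_1)\varphi(f_2)]\lesssim\big(f_1,(-\Delta_H+\mueff)^{-1}f_2\big).
\end{equation}
\end{theorem}

Part (iv) says that $\E_\nu[\varphi(x)\varphi(y)]\lesssim(-\Delta_H+\mueff)^{-1}(x,y)$ as distributions on all of $\R^2\times\R^2$. The formulation in \cite{ABHZ} is slightly narrower. It has the iterated limit in (i), block-constant $f_i$ in (iii), and points at hierarchical distance at least $1$ in (iv).

\subsection{Outline and comparison}

Read from large blocks to small ones, the field is a Markov chain on a tree, with transition densities given by the renormalized potentials. We generate each transition from one Gaussian $\xi_B$ by the increasing quantile map. This produces a field $\Phi=\Phi(\xi)$ with law $\nu_{N,M}$. The main estimate is
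\begin{equation}\label{e:intro-main}
  0\le\frac{\partial\Phi(x)}{\partial\xi_B}\lesssim\frac{\one_B(x)}{1+\mueff L^{2j}},\qquad B\in\cB_j.
\end{equation}
By \eqref{e:resolvent}, the right-hand side is comparable to the same derivative for the free field of squared mass $\mueff$. Parts (iii) and (iv) then follow from their Gaussian counterparts by the chain rule. The infinite-volume limit exists because the right-hand side is summable as $j\to\infty$.

To prove \eqref{e:intro-main} we need the renormalized potential to be uniformly convex at one scale. This potential has the form $u(t)=-\log\E[e^{-S(t)}]$, where $S''=4b^2S$ and $|S'|\le2bS$. Hence $u''(0)$ is bounded below by a multiple of $\E[(S-S^2)e^{-S}]$, which is positive at small coupling because the chaos has a moment of order $p>1$.

Several ideas come from \cite{ABHZ}: proving convexity of the renormalized potential, reducing to zero field by the Griffiths--Hurst--Sherman (GHS) inequality, controlling errors by a $p$-th moment of the chaos, and propagating convexity to large scales by a one-step recursion. That strict convexity is needed at only one scale is also a feature of \cite{ABBD}. The proof is simpler than that of \cite{ABHZ} in two places.
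\begin{enumerate}
\item In \cite[Sections~2.1--2.3]{ABHZ}, the Hessian at zero field is bounded through a matrix Brascamp--Lieb inequality. This is followed by Girsanov estimates if $b^2<1/2$, and by operator interpolation and chaos estimates on all smaller scales if $b^2\ge1/2$. Here these steps are replaced by the scalar computation just described.
\item In \cite[Section~3 and Appendix~A]{ABHZ}, each conclusion has its own tool. The log-Sobolev inequality uses the multiscale Bakry--\'Emery criterion \cite{BB}, the mass gap uses the FKG inequality and a random walk representation, and the infinite-volume limit uses the Griffiths inequalities. Here \eqref{e:intro-main} replaces all of these.
\end{enumerate}
Our argument depends on the tree structure and says nothing about the Euclidean model.

The tools that we use instead are known. The map $\Phi$ is built from the triangular map of Knothe and Rosenblatt \cite{Knothe,Rosenblatt}. Tree-indexed Markov chains are used to couple a hierarchical model to a branching random walk in \cite{BH}, and log-Sobolev inequalities for contracting Markov chains appear in \cite{BlB}. Shenfeld \cite{Shenfeld} obtains functional inequalities for field theories from a different Lipschitz map, constructed from the Polchinski flow. The two derivative bounds in Proposition~\ref{p:step} are one-dimensional cases of an $L^\infty$ transport estimate (see \cite{KMP}) and of Caffarelli's contraction theorem \cite{Caffarelli}. Proposition~\ref{p:GHS} rests on the single-site GHS inequality \cite{EMN}, which we prove by a sign-change argument familiar from the study of skewness \cite{MacG}. Lemma~\ref{l:moment} and its proof go back to Kahane and Peyri\`ere \cite{KP}.

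\subsection{Notation and standard results}\label{sec:notation}

Constants in $\lesssim$ and $\approx$ depend only on $b$ and $L$. We write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(\R^2)$, and $L^2_c$ for the compactly supported functions in $L^2$. The entropy is $\Ent(F)=\E[F\log F]-\E[F]\log\E[F]$.

Let $\xi,\xi'$ be independent standard Gaussian vectors in $\R^n$, and let $H,H_1,H_2$ be $C^1$ functions with polynomially bounded gradients. We use the Gaussian log-Sobolev inequality \cite{Gross} and the Gaussian covariance formula (see \cite{BGH}):
\begin{align}
  \Ent(H(\xi)^2)&\le2\,\E\big[|\nabla H(\xi)|^2\big],\label{e:gauss-LSI}\\
  \Cov(H_1(\xi),H_2(\xi))&=\int_0^1\E\Big[\nabla H_1(\xi)\cdot\nabla H_2\big(r\xi+\sqrt{1-r^2}\,\xi'\big)\Big]\,dr.\label{e:gauss-cov}
\end{align}
By Cauchy--Schwarz, \eqref{e:gauss-cov} implies the Poincar\'e inequality $\Var(H(\xi))\le\E[|\nabla H(\xi)|^2]$.

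We also use Fernique's version of L\'evy's continuity theorem \cite{Fernique}, in the form of \cite[Theorem~2.3]{BDW}. Suppose that the characteristic functionals of a sequence of probability measures on $\cS'(\R^2)$ converge pointwise on $\cS(\R^2)$ to a functional $\chi$ that is continuous at $0$. Then the measures converge weakly to a probability measure with characteristic functional $\chi$.

\section{Convexity of the renormalized potential and quantile maps}\label{sec:convex}

This section contains the one-dimensional estimates. Fix $N$. For $j\ge-N$ and any $B\in\cB_j$, define the renormalized potential
\begin{equation}\label{e:u}
  u_j(t)=-\log\E\big[e^{-V_N(B,\,t+\zeta_{N,j-1})}\big],\qquad t\in\R.
\end{equation}
Since $\zeta_{N,j-1}(x)$ has variance $(N+j)\sigma^2$, the running coupling
\begin{equation}\label{e:g}
  g_j=\E[V_N(B,\zeta_{N,j-1})]=\frac{\mu}{4b^2}L^{(2+2b^2)j-2b^2}
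\end{equation}
does not depend on $N$. Let $q$ be the centered Gaussian density of variance $\sigma^2$. The $L^2$ children of a block contribute independently to \eqref{e:u}, so
\begin{equation}\label{e:recursion}
  u_{-N}(t)=g_{-N}\cosh(2bt),\qquad
  u_{j+1}(t)=-L^2\log\int q(s-t)\,e^{-u_j(s)}\,ds.
\end{equation}
In particular, every $u_j$ is smooth, even and nonnegative, and
\begin{equation}\label{e:rho}
  \rho_{j,t}(s)=q(s-t)\exp\big(L^{-2}u_{j+1}(t)-u_j(s)\big)
\end{equation}
is a probability density in $s$. Denote its mean by $\bar s_j(t)$. Writing $q(s-t)=q(s)e^{ts/\sigma^2-t^2/(2\sigma^2)}$ in \eqref{e:recursion} expresses the derivatives of $u_{j+1}$ through the cumulants of $\rho_{j,t}$:
\begin{equation}\label{e:cumulants}
  u_{j+1}'(t)=\frac{L^2}{\sigma^2}\big(t-\bar s_j(t)\big),\qquad
  u_{j+1}'''(t)=-\frac{L^2}{\sigma^6}\int\big(s-\bar s_j(t)\big)^3\rho_{j,t}(s)\,ds.
\end{equation}

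\begin{definition}
The quantile map $T_j\colon\R^2\to\R$ is determined by
\begin{equation}\label{e:T}
  \int_{-\infty}^{T_j(t,z)}\rho_{j,t}(s)\,ds=\int_{-\infty}^{\sigma z}q(s)\,ds.
\end{equation}
\end{definition}

The map $T_j$ is smooth by the implicit function theorem, and $T_j(0,0)=0$ by symmetry. If $Z$ is a standard Gaussian, then $T_j(t,Z)$ has density $\rho_{j,t}$.

The rest of the section proves the following three propositions and their corollary.

\begin{proposition}\label{p:GHS}
For all $j\ge-N$ and $t\in\R$, we have $u_j''(t)\ge u_j''(0)$.
\end{proposition}

\begin{proposition}\label{p:zero}
Let $b^2\in(0,1)$. There is $g_*=g_*(b,L)>0$ such that $u_j''(0)\ge2b^2g_j$ whenever $j\ge-N$ and $g_j\le g_*$.
\end{proposition}

\begin{proposition}\label{p:step}
If $u_j''\ge\kappa$ on $\R$ for some $\kappa\ge0$, then
\begin{equation}\label{e:step}
  0\le\partial_tT_j\le\frac1{1+\sigma^2\kappa},\qquad
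  0\le\partial_zT_j\le\sigma,\qquad
  u_{j+1}''\ge\frac{L^2\kappa}{1+\sigma^2\kappa}.
\end{equation}
\end{proposition}

Let $j_0$ be the largest integer with $g_{j_0}\le g_*$. Then $g_{j_0}\approx1$, so by \eqref{e:g}
\begin{equation}\label{e:mueff}
  \mueff:=L^{-2j_0}\approx\mu^{1/(1+b^2)}.
\end{equation}

\begin{corollary}\label{c:A}
Let $b^2\in(0,1)$. There are numbers $\kappa_j\ge0$, independent of $N$ and equal to $0$ for $j<j_0$, such that $u_j''\ge\kappa_j$ on $\R$ for all $j\ge-N$, provided that $-N\le j_0$. They satisfy
\begin{equation}\label{e:A}
  A_j:=\prod_{k<j}\frac1{1+\sigma^2\kappa_k}\approx\frac1{1+\mueff L^{2j}},\qquad j\in\Z.
\end{equation}
\end{corollary}

\subsection{Reduction to zero field: Proof of Proposition~\ref{p:GHS}}

\begin{proof}[Proof of Proposition~\ref{p:GHS}]
We show by induction that the even function $u_j''$ is nondecreasing on $[0,\infty)$. This holds for $j=-N$. Assume it for $j$, fix $t\ge0$, and write $\rho=\rho_{j,t}$ and $\bar s=\bar s_j(t)$. Since $\rho(s)\ge\rho(-s)$ for $s\ge0$, we have $\bar s\ge0$. For $r\ge0$ let
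\[
  d(r)=\rho(\bar s+r)-\rho(\bar s-r),\qquad D(r)=\log\rho(\bar s+r)-\log\rho(\bar s-r).
\]
These two functions have the same sign. Moreover $D(0)=0$, and $D''(r)=u_j''(\bar s-r)-u_j''(\bar s+r)\le0$ because $|\bar s-r|\le\bar s+r$.

As $\bar s$ is the mean, $\int_0^\infty r\,d(r)\,dr=0$, so $d(r_0)=0$ for some $r_0>0$. By concavity of $D$, we have $d\ge0$ on $[0,r_0]$ and $d\le0$ on $[r_0,\infty)$. Hence
\[
  \int(s-\bar s)^3\rho(s)\,ds=\int_0^\infty r(r^2-r_0^2)\,d(r)\,dr\le0,
\]
and \eqref{e:cumulants} gives $u_{j+1}'''(t)\ge0$.
\end{proof}

\subsection{Convexity at zero field: Proof of Proposition~\ref{p:zero}}

Fix $p\in(1,2]$ with $pb^2<1$. This is the only use of the assumption $b^2<1$. For $B\in\cB_j$ with $j\ge-N$, define the normalized chaos masses
\[
  W^\pm(B)=L^{-2b^2(N+j)}\frac1{|B|}\int_Be^{\pm2b\zeta_{N,j-1}(x)}\,dx.
\]
They have the same law, and their mean is $1$.

\begin{lemma}\label{l:moment}
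We have $\E[W^\pm(B)^p]\le K:=(1-\theta)^{-1}$, where $\theta=L^{-2(p-1)(1-pb^2)}<1$.
\end{lemma}

\begin{proof}
Let $w_j$ be this moment for $B\in\cB_j$, so that $w_{-N}=1$. If $B\in\cB_{j+1}$ has children $B_i$, then $W^+(B)=L^{-2}\sum_iY_i$ with $Y_i=L^{-2b^2}e^{2b\sigma\xi_{B_i}}W^+(B_i)$. The $Y_i$ are independent, with $\E[Y_i]=1$ and $\E[Y_i^p]=L^{2b^2p(p-1)}w_j$. Subadditivity of $y\mapsto y^{p-1}$ gives
\[
  \Big(\sum_iY_i\Big)^p\le\sum_iY_i^p+\sum_iY_i\Big(\sum_{k\ne i}Y_k\Big)^{p-1}.
\]
By independence and Jensen's inequality, the last sum over $i$ has expectation at most $L^2L^{2(p-1)}=L^{2p}$. Dividing by $L^{2p}$, we get $w_{j+1}\le\theta w_j+1$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:zero}]
By definition $u_j(t)=-\log\E[e^{-S(t)}]$, where
\[
  S(t)=\tfrac12g_j\big(e^{2bt}W^+(B)+e^{-2bt}W^-(B)\big).
\]
We have $S''=4b^2S$ and $|S'|\le2bS$. Thus the first two derivatives of $e^{-S}$ are bounded by constants, and we may differentiate under the expectation. Since $u_j'(0)=0$, evaluating at $t=0$ gives
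\begin{equation}\label{e:second}
  u_j''(0)=\frac{\E[(S''-(S')^2)e^{-S}]}{\E[e^{-S}]}\ge4b^2\,\frac{\E[(S-S^2)e^{-S}]}{\E[e^{-S}]}.
\end{equation}
For $s\ge0$, both $1-e^{-s}$ and $se^{-s}$ are at most $\min(s,1)\le s^{p-1}$, so $(s-s^2)e^{-s}\ge s-2s^p$. Also $\E[S(0)]=g_j$, and $\E[S(0)^p]\le Kg_j^p$ by Lemma~\ref{l:moment} and convexity. The last numerator in \eqref{e:second} is therefore at least $g_j-2Kg_j^p$. This is at least $g_j/2$ when $g_j\le g_*:=(4K)^{-1/(p-1)}$. The denominator is at most $1$.
\end{proof}

\subsection{Contraction in one step: Proof of Proposition~\ref{p:step}}

\begin{proof}[Proof of Proposition~\ref{p:step}]
We drop the index $j$ and put $a=(1+\sigma^2\kappa)^{-1}$, so that $(1-a)/\sigma^2=a\kappa$.

\emph{The derivative in $t$.} If two positive probability densities have a nondecreasing ratio, then their difference changes sign at most once, from negative to positive. Each quantile of the numerator is then at least the corresponding quantile of the denominator. For $\delta>0$ and $c\in\R$, the density $s\mapsto\rho_{t+\delta}(s+c\delta)$ has quantiles $T(t+\delta,z)-c\delta$, and
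\[
  \partial_s\log\frac{\rho_{t+\delta}(s+c\delta)}{\rho_t(s)}
  =\frac{(1-c)\delta}{\sigma^2}-\big(u'(s+c\delta)-u'(s)\big).
\]
This is positive for $c=0$ and nonpositive for $c=a$. Hence $0\le T(t+\delta,z)-T(t,z)\le a\delta$.

\emph{The derivative in $z$.} Fix $t,z$, and let $s_0=T(t,z)$ and $\tilde q(s)=q(s-s_0+\sigma z)$. By \eqref{e:T}, the densities $\rho_t$ and $\tilde q$ give the same mass to $(-\infty,s_0]$, and thus also to $[s_0,\infty)$. The function $\log(\rho_t/\tilde q)$ is $-u$ plus an affine function, so it is concave. If it were negative at $s_0$, it would be negative on one of these two half-lines, contradicting the equality of the masses. Thus $\rho_t(s_0)\ge\tilde q(s_0)$. Differentiating \eqref{e:T} gives $\partial_zT=\sigma\tilde q(s_0)/\rho_t(s_0)\in(0,\sigma]$.

\emph{Convexity.} Since $\bar s(t)=\E[T(t,Z)]$, the first bound gives $\bar s'\le a$. By \eqref{e:cumulants}, it follows that $u_{j+1}''\ge L^2(1-a)/\sigma^2=L^2a\kappa$.
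\end{proof}

\subsection{Contraction over many scales: Proof of Corollary~\ref{c:A}}

\begin{proof}[Proof of Corollary~\ref{c:A}]
Set $\kappa_j=0$ for $j<j_0$, and
\[
  \kappa_{j_0}=2b^2g_{j_0}\approx1,\qquad\kappa_{j+1}=\frac{L^2\kappa_j}{1+\sigma^2\kappa_j}\quad(j\ge j_0).
\]
All $u_j$ are convex, by Proposition~\ref{p:step} with $\kappa=0$. Propositions~\ref{p:GHS} and~\ref{p:zero} give $u_{j_0}''\ge\kappa_{j_0}$, and Proposition~\ref{p:step} then gives $u_j''\ge\kappa_j$ for $j>j_0$.

For $j\le j_0$ we have $A_j=1$. For $j\ge j_0$, the recursion gives $\kappa_j=\kappa_{j_0}L^{2(j-j_0)}A_j$, and therefore
\[
  \frac1{A_{j+1}}=\frac{1+\sigma^2\kappa_j}{A_j}=\frac1{A_j}+\sigma^2\kappa_{j_0}L^{2(j-j_0)}.
\]
Summing the geometric series shows that $1/A_j\approx1+L^{2(j-j_0)}$, which is \eqref{e:A}.
\end{proof}

\section{Proof of the main result}

We first prove \eqref{e:intro-main}. From it we deduce \eqref{e:LSI} and \eqref{e:gap} for $\nu_{N,M}$, uniformly in the cutoffs, and then we remove the cutoffs. Unless stated otherwise, $N$ is large enough that $-N\le j_0$.

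\subsection{The field as a function of independent Gaussians}

Set $X_B=0$ for $B\in\cB_{M+1}$. Going down the scales $j=M,\dots,-N$, define
\begin{equation}\label{e:chain}
  X_B=T_j(X_{\hat B},\xi_B)\quad(B\in\cB_j),\qquad\text{and let}\qquad \Phi(x)=\Phi_{N,M}(x)=X_{B_{-N}(x)}.
\end{equation}
In any bounded region, $\Phi$ is a smooth function of finitely many of the $\xi_B$.

\begin{proposition}\label{p:map}
The field $\Phi_{N,M}$ has law $\nu_{N,M}$. For $-N\le j\le M$ and $B\in\cB_j$, and for all values of $\xi$,
\begin{equation}\label{e:jacobian}
  0\le\frac{\partial\Phi_{N,M}(x)}{\partial\xi_B}\le\sigma A_j\one_B(x).
\end{equation}
\end{proposition}

\begin{proof}
The fields in different $M$-blocks are independent, so consider one $M$-block $\Lambda$. The variables $(X_B)_{B\subset\Lambda}$ have joint density $\prod_{j=-N}^M\prod_{B\in\cB_j,\,B\subset\Lambda}\rho_{j,s_{\hat B}}(s_B)$, where $s_{\hat\Lambda}=0$. Insert \eqref{e:rho}. If $B\in\cB_j$ with $j>-N$, then the factor $e^{-u_j(s_B)}$ cancels against the $L^2$ factors $e^{L^{-2}u_j(s_B)}$ contributed by the children of $B$. Up to a constant, what remains is
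\[
  \prod_{B\subset\Lambda}q(s_B-s_{\hat B})\prod_{B\in\cB_{-N},\,B\subset\Lambda}e^{-u_{-N}(s_B)}.
\]
The first product is the joint density of the partial sums of the branching random walk \eqref{e:brw}, started at scale $M$. The second is the weight $e^{-V_N(\Lambda,\cdot)}$ of the field with values $s_B$ on the smallest blocks. This is \eqref{e:nu}.

The value $\Phi(x)$ depends on $\xi_B$ only if $x\in B$. In that case, the chain rule expresses the derivative as $\partial_zT_j\prod_{k=-N}^{j-1}\partial_tT_k$, evaluated along the blocks containing $x$. Now \eqref{e:jacobian} follows from Proposition~\ref{p:step} and Corollary~\ref{c:A}.
\end{proof}

The bound \eqref{e:jacobian} leads to the operator $G=\sum_{j\in\Z}\gamma_jA_j^2Q_j$, that is,
\begin{equation}\label{e:G}
  (f_1,Gf_2)=\sum_{j\in\Z}\sum_{B\in\cB_j}\Big(\sigma A_j\int_Bf_1\Big)\Big(\sigma A_j\int_Bf_2\Big).
\end{equation}
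By \eqref{e:resolvent} and \eqref{e:A}, we have $\gamma_jA_j^2\approx\gamma_j(\sqrt{\mueff})$. Since each $Q_j$ has a nonnegative kernel and norm $1$,
\begin{equation}\label{e:G-bounds}
  G(x,y)\lesssim(-\Delta_H+\mueff)^{-1}(x,y),\qquad
  \|G\|\lesssim\sum_{j\in\Z}\frac{L^{2j}}{(1+\mueff L^{2j})^2}\lesssim\frac1{\mueff}.
\end{equation}

\subsection{Log-Sobolev inequality}

\begin{proof}[Proof of \eqref{e:LSI} with cutoffs]
Let $F$ be a nonnegative cylinder function with $f_i\in L^2_c$. Let $\eta>0$ and $H=\sqrt{F+\eta}$. By the chain rule, \eqref{e:jacobian} and \eqref{e:G}, with $\nabla H\in L^2$ evaluated at $\Phi$,
\[
  \sum_B\Big(\frac{\partial H(\Phi)}{\partial\xi_B}\Big)^2
  =\sum_B\Big(\nabla H,\frac{\partial\Phi}{\partial\xi_B}\Big)^2
  \le\big(|\nabla H|,G|\nabla H|\big)\le\|G\|\,\|\nabla H\|_2^2.
\]
The Gaussian inequality \eqref{e:gauss-LSI} for the function $\xi\mapsto H(\Phi)$ therefore gives
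\begin{equation}\label{e:LSI-reg}
  \Ent_{\nu_{N,M}}(F+\eta)\le2\|G\|\,\E_{\nu_{N,M}}\big[\|\nabla\sqrt{F+\eta}\|_2^2\big],
\end{equation}
and $\|G\|\lesssim1/\mueff$ by \eqref{e:G-bounds}.
\end{proof}

\subsection{Massive correlation decay}

\begin{proof}[Proof of \eqref{e:gap} with cutoffs]
For $f\in L^2_c$, the variable $\Phi(f)$ is centered, since $\nu_{N,M}$ is invariant under $\varphi\mapsto-\varphi$. If $f\ge0$ and $B\in\cB_j$, then $0\le\partial\Phi(f)/\partial\xi_B\le\sigma A_j\int_Bf$ by \eqref{e:jacobian}. For nonnegative $f_1,f_2\in L^2_c$, the covariance formula \eqref{e:gauss-cov} and \eqref{e:G} thus give
\begin{equation}\label{e:gap-reg}
  0\le\E_{\nu_{N,M}}[\varphi(f_1)\varphi(f_2)]\le(f_1,Gf_2).
\end{equation}
By \eqref{e:G-bounds}, the right-hand side is $\lesssim(f_1,(-\Delta_H+\mueff)^{-1}f_2)$.
\end{proof}

We also record two moment bounds. For $f\in L^2_c$ of arbitrary sign, \eqref{e:jacobian} gives $|\nabla_\xi\Phi(f)|^2\le\|G\|\|f\|_2^2$. The Gaussian Poincar\'e inequality, applied first to $\Phi(f)$ and then to $\Phi(f)^2$, yields
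\begin{equation}\label{e:moments}
  \E_{\nu_{N,M}}[\varphi(f)^2]\le\|G\|\|f\|_2^2,\qquad
  \E_{\nu_{N,M}}[\varphi(f)^4]\le5\|G\|^2\|f\|_2^4.
\end{equation}
Hence $f\mapsto\varphi(f)$ extends to a bounded linear map from $L^2$ to $L^2(\nu_{N,M})$. Truncating $f$ shows that the extension equals $\int\varphi f\,dx$ for $f\in\cS(\R^2)$.

This boundedness is the only assertion of the theorem that concerns cutoffs with $-N>j_0$. For those, the same proof applies with $\kappa_j=0$ and $A_j=1$, and with the bounded operator $C_{N,M}$ in place of $G$.

\subsection{Continuum and infinite-volume limit}

For $f\in L^2$ let $\chi_{N,M}(f)=\E_{\nu_{N,M}}[e^{i\varphi(f)}]$. By \eqref{e:moments}, these functionals are Lipschitz on $L^2$ with constant $\|G\|^{1/2}$, uniformly in $N$ and $M$. It therefore suffices to prove that they converge for $f\in L^2_c$.

\paragraph{Continuum limit}
Fix $M$ and a finite union $\Lambda$ of $M$-blocks containing the support of $f$. As sequences in $N$, the variables $\zeta_{N,M}(f)$ form a martingale with variance at most $\|f\|_2^2\sum_{j\le M}\gamma_j$, and the variables $V_N(\Lambda,\zeta_{N,M})$ form a nonnegative martingale. Both converge almost surely to finite limits. By bounded convergence, the numerator and denominator of \eqref{e:nu} with $F=e^{i\varphi(f)}$ converge, and the limit of the denominator is positive. Thus $\chi_{\infty,M}(f)=\lim_{N\to\infty}\chi_{N,M}(f)$ exists.

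\paragraph{Infinite-volume limit}
The maps $T_j$ do not depend on $M$, and $T_{M+1}(0,0)=0$. Setting $\xi_B=0$ for all $B\in\cB_{M+1}$ therefore turns $\Phi_{N,M+1}$ into $\Phi_{N,M}$. By \eqref{e:jacobian},
\[
  |\Phi_{N,M+1}(x)-\Phi_{N,M}(x)|\le\sigma A_{M+1}|\xi_{B_{M+1}(x)}|,
\]
and consequently
\begin{equation}\label{e:cauchy}
  |\chi_{N,M+1}(f)-\chi_{N,M}(f)|\le\sigma A_{M+1}\|f\|_1.
\end{equation}
The right-hand side is independent of $N$, and it is summable as $M\to\infty$ by \eqref{e:A}. Hence $\chi(f)=\lim_{M\to\infty}\chi_{\infty,M}(f)$ exists, and it is also the joint limit of $\chi_{N,M}(f)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) The functionals $\chi_{\infty,M}$ and $\chi$ are Lipschitz on $L^2$, hence continuous on $\cS(\R^2)$. The continuity theorem gives the measure $\nu$ and the asserted weak convergence.

Let $\lambda=L^k$. Then $R_\lambda\zeta_{N,M}$ has the law of $\zeta_{N-k,M+k}$. By a change of variables in \eqref{e:V}, $V_N(\Lambda,\varphi)$ with coupling $\mu'=\mu\lambda^{2+2b^2}$ equals $V_{N-k}(\lambda\Lambda,R_\lambda\varphi)$ with coupling $\mu$. So $R_\lambda$ maps $\nu^{b,\mu'}_{N,M}$ to $\nu^{b,\mu}_{N-k,M+k}$. Since $R_\lambda$ is continuous on $\cS'(\R^2)$, \eqref{e:scaling} follows in the limit.

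(ii) The extension under $\nu_{N,M}$ was constructed after \eqref{e:moments}. For $f\in\cS(\R^2)$, the second moment bound in \eqref{e:moments} passes to $\nu$ by Fatou's lemma, and this gives the extension under $\nu$. The functionals $f\mapsto\E_\nu[e^{i\varphi(f)}]$ and $\chi$ are continuous on $L^2$ and agree on $\cS(\R^2)$, so they agree on $L^2$. Applying the convergence $\chi_{N,M}\to\chi$ to linear combinations of $f_1,\dots,f_n$ gives the convergence of the joint laws.

(iii) Fix $\eta>0$. The quantities $F+\eta$, $(F+\eta)\log(F+\eta)$ and
\[
  \|\nabla\sqrt{F+\eta}\|_2^2=\sum_{i,k}(f_i,f_k)\,\frac{\partial_ih\,\partial_kh}{4(h+\eta)}
\]
are bounded continuous functions of $(\varphi(f_i))_{i\le n}$. By (ii), the inequality \eqref{e:LSI-reg} passes to $\nu$, and then from $f_i\in L^2_c$ to $f_i\in L^2$ by approximation. Since $h\ge0$, its gradient vanishes where $h$ does, so $\|\nabla\sqrt{F+\eta}\|_2\le\|\nabla\sqrt F\|_2$. Letting $\eta\to0$ and using \eqref{e:G-bounds} gives \eqref{e:LSI}.

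(iv) For $f_1,f_2\in L^2_c$, the product $\varphi(f_1)\varphi(f_2)$ is uniformly integrable by \eqref{e:moments}. By (ii), the bounds \eqref{e:gap-reg} pass to $\nu$, and then by continuity to all nonnegative $f_1,f_2\in L^2$. Together with \eqref{e:G-bounds}, this is \eqref{e:gap}.
\end{proof}

\end{document}
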